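\documentclass[reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nplus}{\mathbb{N}_{>0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Fritz's Positivstellensatz]{A short proof of Fritz's generalization of Strassen's Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 06F25, 16Y60; Secondary: 12J15, 14P10.}

\begin{abstract}
For preordered commutative semirings of polynomial growth, Fritz's Positivstellensatz gives three algebraic criteria for one element to dominate another under all monotone homomorphisms to $\R_+$. We give a short and self-contained proof of the full theorem. It adapts the minimal seminorm argument of Berkovich: on a preordered semifield, a minimal monotone seminorm is multiplicative, and the binomial theorem then makes it additive. Neither functional analysis nor the theory of total preorders is needed.
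\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Positivstellensatz turns an inequality that holds at every point of a spectrum into an algebraic certificate. In his work on the complexity of matrix multiplication, Strassen~\cite{strassen} proved such a result for preordered semirings. The points are the monotone homomorphisms to $\R_+$, and the certificates are inequalities between large powers. His theorem requires every nonzero element to be bounded above and below by positive scalars.

Fritz~\cite[Theorem~2.12]{fritz} weakened this requirement to polynomial growth relative to a fixed element $u$, and found two more kinds of certificate. We recall his result as Theorem~\ref{main}. His first proof uses the duality theory of locally convex spaces. He later gave an algebraic one, as a consequence of a general theory of preordered semifields~\cite{vergleich}. The purpose of this note is to give a direct proof which uses only Zorn's lemma, the binomial theorem and limits of real sequences.

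The idea is to study the cost of the best certificate. Fix $r \in \R_+$, and for $a$ in the semifield of fractions put
\[
	N(a) := \inf \{ P(r) \mid P \in \Q_+[X],\ P(u) \ge a \}.
\]
The certificates for the pair $x,y$ can be read off from the inequality $N(y/x) \le 1$. The function $N$ is monotone, subadditive and submultiplicative. We decrease it as far as possible within this class while keeping its value at $y/x$, and find that the result is a homomorphism.

\subsection*{Relation to the existing literature.} Several of our ingredients have been used before. We record their sources here, and prove what we need in Section~\ref{proofs}.

\begin{enumerate}
\item We follow~\cite{fritz} in passing to the semifield of fractions, in the easy direction of the theorem, and in deducing condition~\ref{asymp} of Theorem~\ref{main} from condition~\ref{cat}. What we replace is the separation argument, where the difficulty lies.
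\item Obtaining multiplicativity from minimality is Berkovich's method for showing that a nonzero commutative Banach ring has nonempty spectrum, and Theorem~\ref{semifield} is modelled on his spectral radius formula~\cite[Theorems~1.2.1 and~1.3.1]{berkovich}. The limit~\eqref{smoothing} is a standard operation on seminorms~\cite[Section~1.3.2]{bgr}.
\item For semirings, the closest precedent for Theorem~\ref{semifield} is due to Bug\'ar and Vrana~\cite[Section~3]{BV}. Under Strassen's boundedness assumption, they study monotone, subadditive and submultiplicative functionals, and show that there are monotone homomorphisms below them.
\item The geometric sum in the proof of Lemma~\ref{bernoulli} is the usual catalyst of entanglement theory~\cite{DFLY}; see also~\cite[Lemma~5.4]{ocm} and~\cite{fritz}. Expanding an $n$-th power and removing a factor $n+1$ by taking roots is a classical device, familiar from Artin's proof of the triangle inequality for absolute values and from Sch\"onhage's asymptotic sum inequality.
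\item The bounded case has algebraic proofs, for which see Zuiddam~\cite[Chapter~2]{zuiddam} and Schrijver~\cite{schrijver}. Vrana~\cite{vrana} has extended Strassen's theorem in a different way, under hypotheses additional to polynomial growth. Zheng and Zhi~\cite{ZZ} have proved a noncommutative variant of Fritz's theorem.
\end{enumerate}

Our contribution is to show that the seminorm method proves Fritz's theorem. Two observations make this work. A Bernoulli-type inequality valid in preordered semifields makes the seminorms automatically power-multiplicative, and monotonicity makes the multiplicative ones additive.

\section{Fritz's Positivstellensatz for preordered semirings}

All semirings are commutative, with neutral elements $0$ and $1$ and with $0 \cdot a = 0$. Homomorphisms preserve both operations and both neutral elements. The sets $\N$, $\Q_+$ and $\R_+$ contain zero.

\begin{defn}
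A \emph{preordered semiring} is a semiring together with a reflexive and transitive relation $\ge$ for which $a \ge b$ implies both $a + c \ge b + c$ and $ac \ge bc$. A real-valued map $f$ on it is \emph{monotone} if $a \ge b$ implies $f(a) \ge f(b)$.
\end{defn}

Inequalities can therefore be added and multiplied. We always assume $1 \ge 0$. Then every element is $\ge 0$, so a sum dominates each of its terms.

\begin{defn}
\label{univ}
An element $u \ge 1$ of a preordered semiring $S$ is \emph{polynomially universal} if each nonzero $a \in S$ satisfies $q(u) \ge a$ and $q(u)\, a \ge 1$ for some $q \in \N[X]$.
\end{defn}

\begin{thm}[Fritz]
\label{main}
Let $S$ be a preordered semiring with $1 \ge 0$ and a polynomially universal element $u$, and let $x,y \in S$ be nonzero. The following four conditions are equivalent.
\begin{enumerate}
\item\label{hom} All monotone homomorphisms $f : S \to \R_+$ satisfy $f(x) \ge f(y)$.
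\item\label{closure} For all $r \in \R_+$ and $\eps > 0$, one can find $p \in \N[X]$, $m \in \Nplus$ and nonzero $z \in S$ with
\[
	p(r) \le \eps m, \qquad m z x + p(u)\, z \ge m z y.
\]
\item\label{cat} For all $r \in \R_+$ and $\eps > 0$, one can find $p \in \N[X]$, $m \in \Nplus$ and nonzero $z \in S$ with
\[
	p(r) \le (1 + \eps) m, \qquad p(u)\, z x \ge m z y.
\]
\item\label{asymp} For all $r \in \R_+$ and $\eps > 0$, one can find $p \in \N[X]$ and $m,n \in \Nplus$ with
\[
	p(r) \le (1 + \eps)^n m, \qquad p(u)\, x^n \ge m y^n.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The statement in~\cite{fritz} also assumes that $S$ has characteristic zero, which we will not need. The bounded setting of Strassen corresponds to $u = 1$.
\end{rem}

\section{Proof of Theorem~\ref{main}}
\label{proofs}

We begin with a preordered \emph{semifield} $F$, that is, a preordered semiring whose nonzero elements are invertible. We assume $1 \ge 0$ and $0 \not\ge 1$. Every element $\ge 1$ is then nonzero and hence invertible. This applies to the positive integers, so there is a homomorphism $\Q_+ \to F$, through which we use nonnegative rationals as scalars.

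\begin{lem}
\label{bernoulli}
For all $a \in F$ and $n \in \Nplus$, we have $a \le 1 + a^n / n$.
\end{lem}

\begin{proof}
Put $b := 1 + a^n / n$. The binomial expansion of $b^n$ contains the term $a^n$, so $a^n \le b^n$. The element $z := \sum_{j=0}^{n-1} a^j b^{n-1-j}$ therefore satisfies
\[
	az = a^n + \sum_{j=1}^{n-1} a^j b^{n-j} \le b^n + \sum_{j=1}^{n-1} a^j b^{n-j} = bz.
\]
Since $z \ge b^{n-1} \ge 1$, we can multiply by $z^{-1}$.
\end{proof}

\begin{defn}
A \emph{gauge} is a monotone map $N : F \to \R_+$ such that, for all $a,b \in F$ and $\alpha \in \Q_+$,
\[
	N(a + b) \le N(a) + N(b), \qquad N(ab) \le N(a) N(b), \qquad N(\alpha) \le \alpha.
\]
\end{defn}

We order gauges pointwise. Every gauge satisfies $N(0) = 0$ and
\begin{equation}
\label{homog}
	N(\alpha a) = \alpha N(a),
\end{equation}
because $N(\alpha a) \le \alpha N(a) = \alpha N(\alpha^{-1} \alpha a) \le N(\alpha a)$ for rational $\alpha > 0$. If $N$ is not identically zero, then $N(a) \le N(1) N(a)$ forces $N(1) = 1$. In that case $N(a) > 0$ for all $a \ne 0$, since $N(a) N(a^{-1}) \ge 1$.

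\begin{thm}
\label{semifield}
Let $N$ be a gauge and let $t \in F$ satisfy $N(t) > 0$. Then there is a monotone homomorphism $f : F \to \R_+$ with $f \le N$ and $f(t) = N(t)$.
\end{thm}

\begin{proof}
\emph{Step 1: every gauge $M$ satisfies $M(a^k) = M(a)^k$ for $k \in \Nplus$.} Otherwise $M(a^k) < M(a)^k$, and after rescaling $a$ by a positive rational we have $M(a^k) < 1 < M(a)$. For every positive multiple $n$ of $k$ we then have $M(a^n) \le 1$, so Lemma~\ref{bernoulli} gives $M(a) \le 1 + 1/n$. This is a contradiction for large $n$.

\smallskip
\emph{Step 2: decreasing a gauge.} For a nonzero gauge $M$ and nonzero $a \in F$, define
\begin{equation}
\label{smoothing}
	M_a(b) := \lim_{n \to \infty} \frac{M(a^n b)}{M(a)^n}.
\end{equation}
The sequence equals $M(b)$ at $n = 0$ and is nonincreasing by submultiplicativity. So the limit exists and $M_a \le M$. The map $M_a$ inherits monotonicity and subadditivity from $M$, and it is submultiplicative because $M(a^{2n} bc) \le M(a^n b) M(a^n c)$. Hence $M_a$ is a gauge. Step~1 and a shift of the index give, respectively,
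\begin{equation}
\label{shift}
	M_a(1) = 1, \qquad M_a(ab) = M(a)\, M_a(b).
\end{equation}

\smallskip
\emph{Step 3: a minimal gauge is multiplicative.} The pointwise infimum of a nonempty chain of nonzero gauges takes the value $1$ at $1$. It is a gauge, since on any finite set it is approximated arbitrarily well by a single member of the chain. By Zorn's lemma there is a minimal nonzero gauge $f$ with $f \le N_t \le N$.

For nonzero $a$, minimality implies $f_a = f$, so that~\eqref{shift} reads $f(ab) = f(a) f(b)$. This also holds for $a = 0$. Moreover, \eqref{shift} gives
\[
	f(t)^{-1} = f(t^{-1}) \le N_t(t^{-1}) = N(t)^{-1},
\]
and together with $f \le N$ this shows $f(t) = N(t)$.

\smallskip
\emph{Step 4: a multiplicative gauge is additive.} The binomial theorem gives $\binom{n}{j} a^j b^{n-j} \le (a + b)^n$ in $F$. Applying $f$ and using~\eqref{homog}, we get
\[
	\binom{n}{j} f(a)^j f(b)^{n-j} \le f(a + b)^n.
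\]
Summing over $j = 0,\ldots,n$ yields $(f(a) + f(b))^n \le (n + 1) f(a + b)^n$. Taking $n$-th roots and letting $n \to \infty$, we obtain $f(a) + f(b) \le f(a + b)$. The reverse inequality holds for every gauge, so $f$ is a homomorphism.
\end{proof}

It remains to apply this to the gauge described in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Each of \ref{closure}--\ref{asymp} implies \ref{hom}.} Given $f$, take $r := f(u)$, so that $f(p(u)) = p(r)$ for all $p \in \N[X]$. For nonzero $z$ we have $f(z) > 0$, because $q(u) z \ge 1$ for some $q$. Applying $f$ to the certificate therefore gives $f(x) + \eps \ge f(y)$ in case~\ref{closure}, and $(1 + \eps) f(x) \ge f(y)$ in cases~\ref{cat} and~\ref{asymp}. Now let $\eps \to 0$.

\smallskip
\emph{Passage to fractions.} If $0 \ge 1$ in $S$, then every inequality holds in $S$, and \ref{closure}--\ref{asymp} are satisfied with $p = 0$, $m = n = 1$ and $z = x$. So assume $0 \not\ge 1$. For nonzero $a,b \in S$, some multiple of $ab$ is $\ge 1$ by Definition~\ref{univ}, and hence $0 \not\ge ab$. Thus $S \setminus \{0\}$ is closed under multiplication and contains no element $\le 0$.

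Let $F$ be the semifield of fractions $a/c$ with $a,c \in S$ and $c \ne 0$. As usual, $a/c = b/d$ means that $zad = zbc$ for some nonzero $z \in S$. Define
\[
	a/c \ge b/d \quad :\Longleftrightarrow \quad zad \ge zbc \ \text{ for some nonzero } z \in S.
\]
This condition is unaffected by expanding either fraction by a nonzero factor. It is therefore well defined, since equal fractions have a common expansion. Over a common denominator it becomes
\begin{equation}
\label{clear}
	a/d \ge b/d \quad \Longleftrightarrow \quad za \ge zb \ \text{ for some nonzero } z \in S.
\end{equation}
In this form, transitivity follows by multiplying the two witnesses $z$, and compatibility with sums and products by keeping the same witness. So $F$ is a preordered semifield with $1 \ge 0$ and $0 \not\ge 1$. The map $a \mapsto a/1$ is a monotone homomorphism $S \to F$, which we omit from the notation. Every fraction $a/c$ is bounded by a polynomial in $u$, because $p(u) \ge a$ and $q(u)\, c \ge 1$ imply $p(u) q(u) \ge a/c$.

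\smallskip
\emph{\ref{hom} implies \ref{closure} and \ref{cat}.} Fix $r \in \R_+$ and $\eps > 0$. For $a \in F$, put
\begin{equation}
\label{cost}
	N(a) := \inf \{ P(r) \mid P \in \Q_+[X],\ P(u) \ge a \}.
\end{equation}
This is finite and monotone in $a$. Taking sums of polynomials, products of polynomials and constant polynomials shows that $N$ is a gauge.

Let $t := y/x$. If $N(t) > 1$, then Theorem~\ref{semifield} gives a monotone homomorphism $f : F \to \R_+$ with $f(t) > 1$. As $x$ is invertible, we have $f(x) > 0$, and so $f(y) = f(t) f(x) > f(x)$. The composite $S \to F \to \R_+$ then violates~\ref{hom}. Hence
\[
	N(t) \le 1.
\]
By~\eqref{cost}, there is $P \in \Q_+[X]$ with
\[
	P(r) \le 1 + \eps, \qquad P(u)\, x \ge y.
\]
Next, Lemma~\ref{bernoulli} gives $y = xt \le x + x t^n / n$, and $N(x t^n / n) \le N(x) / n < \eps$ for large $n$. By~\eqref{cost} again, there is $Q \in \Q_+[X]$ with
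\[
	Q(r) \le \eps, \qquad x + Q(u) \ge y.
\]
Write $P$, respectively $Q$, as $p/m$ with $p \in \N[X]$ and $m \in \Nplus$. Multiplying by $m$ and using~\eqref{clear} with $d = 1$ gives~\ref{cat}, respectively~\ref{closure}.

\smallskip
\emph{\ref{cat} implies \ref{asymp}.} Take $p$, $m$ and $z$ from~\ref{cat} for $r$ and $\eps/2$. By induction, $p(u)^n z x^n \ge m^n z y^n$ for all $n$. Choose $q \in \N[X]$ with $q(u) \ge z$ and $q(u) z \ge 1$. Then in $S$,
\[
	q(u)^2 p(u)^n x^n \ge q(u)\, p(u)^n z x^n \ge m^n q(u)\, z y^n \ge m^n y^n.
\]
For large $n$, we also have
\[
	q(r)^2 p(r)^n \le q(r)^2 (1 + \eps/2)^n m^n \le (1 + \eps)^n m^n.
\]
So~\ref{asymp} holds with the polynomial $q^2 p^n$ and the integer $m^n$.
\end{proof}

\section{A first application and comparison with other proofs}

The proof treats one value of $r$ at a time. As a result, it also determines the optimal constant in~\ref{cat} for each $r$, whether or not~\ref{hom} holds.

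\begin{cor}
In the setting of Theorem~\ref{main}, for every $r \in \R_+$,
\[
	\max_{f(u) \le r} \frac{f(y)}{f(x)} \;=\; \inf \left\{ \frac{p(r)}{m} \;\middle|\; p(u)\, z x \ge m z y \ \text{ for some nonzero } z \in S \right\}.
\]
Here $f$ ranges over the monotone homomorphisms $S \to \R_+$, while $p \in \N[X]$ and $m \in \Nplus$. The maximum of the empty set is taken to be $0$.
\end{cor}

\begin{proof}
Applying $f$ to a certificate shows that $0 < f(y)/f(x) \le p(r)/m$ whenever $f(u) \le r$. So the right-hand side bounds all the ratios on the left. If it vanishes, then there is no such $f$ and we are done. Otherwise $0 \not\ge 1$ in $S$, and the right-hand side is $N(y/x) > 0$ for the gauge~\eqref{cost}. Theorem~\ref{semifield} provides an $f$ attaining this value with $f(u) \le N(u) \le r$.
\end{proof}

The construction in Theorem~\ref{semifield} has a simple geometric meaning.

\begin{ex}
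Let $F$ consist of zero and the strictly positive continuous functions on a nonempty compact space, ordered pointwise, and let $N(b) := \max b$. Then $N_a(b)$ is the maximum of $b$ over the set on which $a$ is largest. So the operation~\eqref{smoothing} shrinks the set over which the maximum is taken, and the homomorphism we seek is evaluation at a point where $t$ is largest.
\end{ex}

We close by comparing the argument with the two earlier proofs of Theorem~\ref{main} known to us. Both of them also pass to the semifield of fractions.

\begin{rem}
The proof in~\cite[Section~3]{fritz} reduces to the case of an additively cancellative preorder and forms the vector space of differences. It puts a locally convex topology on this space and computes the closure of the positive cone. It then writes the dual cone as a union of faces with compact caps, finds a separating extreme ray by the theorems of Hahn--Banach, Tychonoff and Krein--Milman, and shows that extreme rays are spanned by homomorphisms. This apparatus is needed because the functionals are required to be additive from the outset. A subadditive functional can simply be written down, as in~\eqref{cost}, and additivity is then recovered by Step~4.
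\end{rem}

\begin{rem}
In~\cite{vergleich}, the theorem is derived from a Vergleichsstellensatz that also involves homomorphisms to the tropical reals. That development shows that every semifield preorder is the intersection of its total extensions, by means of a special polynomial identity. It also classifies the multiplicatively Archimedean totally preordered semifields and proves that a spectrum of real and tropical points is compact. These results give more than Theorem~\ref{main}, but none of them is required for it. Gauges are real-valued throughout, so no ordered structure has to be embedded into $\R_+$, and~\eqref{homog} excludes tropical points from the start.
\end{rem}

\end{document}
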